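\documentclass[a4paper,11pt,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{slashed}
\usepackage{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\sph}{\mathbb{S}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\D}{\slashed{D}}
\newcommand{\p}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\mathop{}\!\mathrm{d}}
\newcommand{\ip}[1]{\langle #1\rangle}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\diverg}{div}
\DeclareMathOperator{\inj}{inj}
\DeclareMathOperator{\arsinh}{arsinh}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rmk}{Remark}

\begin{document}

\title[Nodal sets of Dirac equations]{A short proof of the codimension two
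bound for nodal sets of Dirac equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Borrelli and Wu proved that the zeros of a nontrivial solution of a Dirac
equation with locally Lipschitz right hand side form a set of Hausdorff
dimension at most $n-2$. We give a short proof, which includes the unique
continuation property and needs no expansion of the solution at its zeros.
A first order frequency function gives a doubling inequality, and a single
blow-up then reduces the claim to Euclidean harmonic spinors. We also obtain
their stratification theorem by a brief argument, without its structural
hypotheses and with $C^{1,\alpha}$ regularity for every stratum.
\end{abstract}

\maketitle

{\footnotesize
\emph{Keywords}: Dirac equation, nodal set, doubling inequality, blow-up,
stratification.

\medskip

\emph{2020 MSC}: 58J05, 35J46, 35B60.
}

\section{Introduction}

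Let $(M^n,g)$ be a smooth connected Riemannian spin manifold, $n\ge2$, with
spinor bundle $\Sigma_gM$ and Dirac operator $\D$. The subject of this note is
the nodal set $\cZ(\psi)=\{p\in M:\psi(p)=0\}$ of a solution of
\begin{equation}\label{eq:dirac}
 \D\psi=V(\psi).
\end{equation}
Here $V\colon\Sigma_gM\to\Sigma_gM$ preserves the fibers, satisfies $V(0)=0$
in each fiber, and is locally Lipschitz near the zero section. We call such a
map \emph{admissible}. Eigenspinors, the equation $\D\psi=H\psi$ of the
Weierstrass representation, and the spinorial Yamabe equation
$\D\psi=|\psi|^{2/(n-1)}\psi$ all fit into this setting.

For smooth $V$, B\"ar \cite{Baer97,Baer99} showed that the nodal set has
codimension at least two, and that this is optimal. His proof rests on the
Malgrange preparation theorem, which requires smoothness. The spinorial Yamabe
equation on the round sphere was treated by Borrelli, Malchiodi and Wu
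\cite{BMW}, and general admissible maps by Borrelli and Wu \cite{BW}. Our
purpose is to give a simpler proof of the results of \cite{BW} on $\cZ(\psi)$.

\subsection{Main results}

We use the equation only through the following condition on a $C^1$ spinor:
\begin{equation}\label{eq:ineq}
 |\D\psi|\le C|\psi|\quad\text{on each compact set, with $C$ depending on the set.}
\end{equation}
Every $C^1$ solution of \eqref{eq:dirac} satisfies it. Near a zero of $\psi$
this follows from the admissibility of $V$, and elsewhere $|\D\psi|/|\psi|$ is
continuous. Hence the next statement contains \cite[Theorem 1.1]{BW}.

\begin{thm}\label{thm:dim}
Let $\psi\not\equiv0$ be a $C^1$ spinor which solves \eqref{eq:dirac} for an
admissible $V$ or, more generally, satisfies \eqref{eq:ineq}. Then
$\dim_{\cH}\cZ(\psi)\le n-2$.
\end{thm}

The proof in \cite{BW}, the only earlier one we know of, quotes strong unique
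continuation and expands $\psi$ at each zero by means of the Green function.
It then separates zeros of first order from the others, confines the latter to
cusps by a result of Caffarelli and Friedman \cite{CF}, and ends with an
iterated covering argument.

Our proof has two steps. First, in polar coordinates \eqref{eq:ineq} becomes an
evolution equation $ru'=A_ru+f$, with $A_r$ symmetric and $f$ small.
Differentiating the Rayleigh quotient of $A_r$ once yields both unique
continuation and a doubling inequality. Second, doubling forces every blow-up
of $\psi$ to be a nonzero Euclidean harmonic spinor. Such a spinor is analytic,
so its zero set is handled by the implicit function theorem, and a density
argument carries the bound back to $\psi$. We never need the blow-up to be
unique, homogeneous or polynomial. The only outside input is textbook material
on elliptic operators and Sobolev spaces.

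\medskip

The same growth estimate also gives the fine structure of the nodal set. In
Proposition~\ref{prop:expansion} we show that $\psi$ has a leading term $P_p$
at each zero $p$, which is a nonzero homogeneous polynomial on $T_pM$. Set
\begin{equation}\label{eq:strata}
 \ell_p=\{v\in T_pM:\p_vP_p\equiv0\},\qquad
 \cZ^j(\psi)=\{p\in\cZ(\psi):\dim\ell_p=j\}.
\end{equation}

\begin{thm}\label{thm:strat}
For $\psi$ as in Theorem \ref{thm:dim} we have
$\cZ(\psi)=\bigcup_{j=0}^{n-2}\cZ^j(\psi)$. For each $j$ and each
$\alpha\in(0,1)$, the stratum $\cZ^j(\psi)$ is covered by countably many
$j$-dimensional $C^{1,\alpha}$ graphs. In particular $\cZ(\psi)$ is countably
$(n-2)$-rectifiable.
\end{thm}

This contains \cite[Theorem 1.4]{BW}. There $M$ is compact or of bounded
geometry, $V$ obeys one of two further conditions involving $\D V(\psi)$, and
the lower strata are covered by $C^1$ graphs. The further conditions serve to
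prove almost monotonicity of an Almgren-type frequency, by way of the
Lichnerowicz formula, a Pohozaev identity and a Hardy inequality
\cite[Theorem 1.2]{BW}. We neither use nor reprove that monotonicity formula.
Since we never differentiate the equation, the conditions play no role here.

\begin{rmk}[Origin of the methods]
The techniques below are classical, and our contribution is to combine them
into a short proof. The computation in Proposition \ref{prop:freq} is the
logarithmic convexity argument of Agmon and Nirenberg \cite{AN}, familiar in
gauge theory \cite[Appendix~C]{SW}. Splitting a Dirac operator into normal and
tangential parts is the usual route to weak unique continuation \cite{BB}; for
strong unique continuation in $\R^n$ see \cite{Cassano} and its references.
The passage from frequency to doubling follows \cite{GL}. The blow-up argument
with Hausdorff content is the first step of Federer's dimension reduction
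\cite{Fed70}. For related arguments on nodal sets see \cite{HS,Lin}, and
\cite{Taubes} for $\mathbb Z/2$ harmonic spinors.

Expansions like Proposition \ref{prop:expansion} go back to Bers \cite{Bers}
and appear for spinors in \cite{BMW,BW}. We prove ours by dyadic harmonic
approximation, as in the proof of Schauder estimates in \cite{Wang}. The strata
\eqref{eq:strata} are defined as in \cite{Han,BW}. The use of Whitney's theorem
to cover them is borrowed from obstacle problems \cite{Caf,GP}.
\end{rmk}

\subsection{Organization of the paper}
Section \ref{sec:prel} fixes the notation and proves three standard lemmas.
The doubling inequality is obtained in Section \ref{sec:freq}, and
Theorem \ref{thm:dim} follows in Section \ref{sec:dim}. Sections
\ref{sec:expansion} and \ref{sec:strat} are needed only for
Theorem \ref{thm:strat}.

\section{Preliminaries}\label{sec:prel}

Throughout, $\psi\not\equiv0$ is a $C^1$ spinor satisfying \eqref{eq:ineq}.

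\subsection{A radial trivialization}\label{sec:triv}

Fix $p\in M$ and a radius $R>0$ smaller than the injectivity radius $\inj(p)$.
Normal coordinates $x$ at $p$ identify the closed geodesic ball with
$\overline B_R\subset\R^n$. Let $e_1,\dots,e_n$ be the smooth orthonormal frame
obtained from $\p_1,\dots,\p_n$ at the origin by parallel transport along rays.
The velocity of a ray is parallel, so with $r=|x|$ we have
\begin{equation}\label{eq:radial}
 \sum_ix^ie_i=r\p_r .
\end{equation}
Lifting the frame to the spin structure turns $\psi$ into a function with
values in a fixed spinor space $\Sigma$, which we regard as a real Euclidean
space. Clifford multiplication by $e_i$ becomes a constant skew-symmetric
matrix $\gamma_i$, and $\gamma_i\gamma_j+\gamma_j\gamma_i=-2\delta_{ij}$. Put
\[
 \gamma(\xi)=\sum_i\xi^i\gamma_i,\qquad
 L=\sum_i\gamma_ie_i,\qquad
 \D_0=\sum_i\gamma_i\p_i,
\]
where vector fields act componentwise. Then $\gamma(\xi)$ is invertible for
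$\xi\neq0$, and $\D_0^2=-\Delta$. Since $\D-L$ has order zero and
$e_i=\p_i+O(|x|)$, on $\overline B_R$ we have
\begin{equation}\label{eq:local}
 |L\psi|\le C|\psi|,\qquad |\D_0\psi|\le C\big(|\psi|+|x||\nabla\psi|\big).
\end{equation}
Constants may depend on $\psi$, $p$ and $R$, but never on the scale $r$.
Integrals refer to Lebesgue measure on $\R^n$ and to the round measure on
$\sph^{n-1}$.

\subsection{An interior estimate}

Write $\psi_r(x)=\psi(rx)$.

\begin{lemma}\label{lem:interior}
For all small $r>0$,
\[
 \|\psi_r\|_{W^{1,n+1}(B_1)}+r^{-1}\|\D_0\psi_r\|_{L^{n+1}(B_1)}
 \le C\|\psi_r\|_{L^2(B_2)} .
\]
\end{lemma}

\begin{proof}
By \eqref{eq:local}, $|\D_0\psi_r|\le Cr(|\psi_r|+|\nabla\psi_r|)$ on $B_2$, so
it is enough to bound the first term. As $\D_0^2=-\Delta$, the boundedness of
the Riesz transforms \cite[Chapters II--III]{Stein} gives
$\|\nabla v\|_{L^t}\le C_t\|\D_0v\|_{L^t}$ for $v\in C^1_c(\R^n,\Sigma)$ and
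$1<t<\infty$. For a cut-off function $\chi\in C_c^\infty(B_2)$ this yields
\[
 \|\nabla(\chi\psi_r)\|_{L^t}\le Cr\|\nabla(\chi\psi_r)\|_{L^t}
 +C\|\psi_r\|_{L^t(\operatorname{supp}\chi)},
\]
and for small $r$ the first term on the right is absorbed. Starting from $t=2$
and alternating this estimate with the Sobolev embedding on shrinking balls, we
reach $t=n+1$ in finitely many steps.
\end{proof}

\subsection{Euclidean harmonic spinors}

If $\D_0\Psi=0$ in the sense of distributions, then the components of $\Psi$
are harmonic, hence real analytic.

\begin{lemma}\label{lem:flat}
Let $\Psi\not\equiv0$ solve $\D_0\Psi=0$ in a ball of $\R^n$. Then
\begin{itemize}
 \item[(i)] at each point, $\dd\Psi$ is zero or has rank at least two;
 \item[(ii)] $\cH^s(\cZ(\Psi))=0$ for every $s>n-2$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) If $\dd\Psi(y)=\xi\otimes\sigma$ with $\xi\ne0$, then
$0=\D_0\Psi(y)=\gamma(\xi)\sigma$, and so $\sigma=0$.

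(ii) By analyticity, each zero $y$ has a finite order $k\ge1$. Thus some
derivative $\Phi=\p^\beta\Psi$ with $|\beta|=k-1$ satisfies $\Phi(y)=0$ and
$\dd\Phi(y)\ne0$. Since $\D_0\Phi=0$, part (i) provides two real components
$\Phi^a,\Phi^b$ such that $y$ belongs to
\[
 \{\Phi^a=\Phi^b=0,\ \dd\Phi^a\wedge\dd\Phi^b\neq0\}.
\]
This set is a submanifold of dimension $n-2$, and there are countably many
triples $(\beta,a,b)$.
\end{proof}

\subsection{Hausdorff content}

For $s>0$, let $\cH^s_\infty(E)$ be the infimum of $\sum_i(\diam U_i)^s$ over
all countable covers of $E$. This quantity is countably subadditive, is finite
on bounded sets, and has the same null sets as $\cH^s$. It does not change if
only open covers are allowed. We need a weak form of the usual density theorem.

\begin{lemma}\label{lem:density}
Let $E\subset M$. If $\cH^s_\infty(E\cap\overline B_r(p))=o(r^s)$ as $r\to0$
for every $p\in E$, then $\cH^s(E)=0$.
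\end{lemma}

\begin{proof}
The set $E$ is a countable union of bounded sets $F$ such that
$\cH^s_\infty(E\cap\overline B_r(p))\le\frac12r^s$ whenever $p\in F$ and
$r\le\diam F$. Every $U\subset F$ then satisfies
$\cH^s_\infty(U)\le\frac12(\diam U)^s$. Summing over a cover of $F$ by subsets
and taking the infimum gives $\cH^s_\infty(F)\le\frac12\cH^s_\infty(F)$. Hence
each $F$ is a null set.
\end{proof}

\section{A first order frequency function}\label{sec:freq}

\subsection{The equation in polar coordinates}

In the setting of Section \ref{sec:triv}, define $u(r)(\theta)=\psi(r\theta)$
for $0<r\le R$ and $\theta\in\sph^{n-1}$. In this section $\ip{\cdot,\cdot}$
and $\|\cdot\|$ refer to the real Hilbert space $L^2(\sph^{n-1},\Sigma)$, and a
prime denotes $\p_r$. The curve $u$ is $C^1$ in $L^2$ and continuous in
$W^{1,2}$.

\begin{lemma}\label{lem:polar}
There are symmetric first order differential operators $A_r$ on $\sph^{n-1}$,
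with coefficients smooth in $(r,\theta)\in[0,R]\times\sph^{n-1}$, such that
\begin{gather}
 ru'=A_ru+f\quad\text{with}\quad\|f\|\le Cr\|u\|,\label{eq:ode}\\
 \|A_r'u\|\le C\big(\|A_ru\|+\|u\|\big).\label{eq:Aprime}
\end{gather}
\end{lemma}

\begin{proof}
The Clifford relations and \eqref{eq:radial} give
\begin{equation}\label{eq:clifford}
 \gamma(x)L=-r\p_r+\sum_{i<j}\gamma_i\gamma_j(x^ie_j-x^je_i).
\end{equation}
Let $X^r_{ij}(\theta)=\theta^ie_j(r\theta)-\theta^je_i(r\theta)\in\R^n$. By
\eqref{eq:radial} this vector is $g$-orthogonal to $\p_r$ at $r\theta$. By the
Gauss lemma, $X^r_{ij}$ is therefore a tangent field on $\sph^{n-1}$, and it
depends smoothly on $r\in[0,R]$. Set
\[
 A_r=\sum_{i<j}\gamma_i\gamma_j\Big(X^r_{ij}+\tfrac12\diverg X^r_{ij}\Big),
\]
with the divergence of the round sphere. Each summand is a product of two
commuting skew-symmetric operators, so $A_r$ is symmetric. The fields
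$X^0_{ij}$ generate rotations, whence $\diverg X^r_{ij}=O(r)$. Moreover
$X^r_{ij}u(r)$ is the function $(x^ie_j-x^je_i)\psi$ evaluated at $x=r\theta$.
Thus \eqref{eq:ode} follows from \eqref{eq:clifford} and \eqref{eq:local}.

Given a nonzero $\xi\perp\theta$, put $\eta^i=\xi\cdot e_i(r\theta)$. Then
$\eta\ne0$, and $\eta\cdot\theta=\xi\cdot\theta=0$ by \eqref{eq:radial}. The
symbol of $A_r$ at $\xi$ is
\[
 \sum_{i<j}\gamma_i\gamma_j(\theta^i\eta^j-\theta^j\eta^i)
 =\gamma(\theta)\gamma(\eta),
\]
which is invertible. So the elliptic estimate
$\|v\|_{W^{1,2}}\le C(\|A_rv\|+\|v\|)$ holds \cite[Theorem III.5.2]{LM}, with
one constant for all $r$ in the compact interval $[0,R]$. As $A'_r$ is a first
order operator with bounded coefficients, \eqref{eq:Aprime} follows.
\end{proof}

\subsection{Almost monotonicity}

Define
\[
 H(r)=\|u\|^2,\qquad N(r)=\frac{\ip{A_ru,u}}{\|u\|^2}\quad\text{where }H(r)>0 .
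\]

\begin{prop}\label{prop:freq}
If $H(R)>0$, then there is $K>0$ such that $r^{-K}H(r)$ is non-increasing on
$(0,R]$.
\end{prop}

\begin{proof}
Let $(a,R]\subset(0,R]$ be the largest such interval on which $H>0$. On it put
$w=A_ru-Nu$, so that $\ip{w,u}=0$ and $ru'=w+Nu+f$. By symmetry of $A_r$,
\begin{multline*}
 \ip{A_tu(t),u(t)}-\ip{A_ru(r),u(r)}\\
 =\ip{(A_t-A_r)u(t),u(t)}+\ip{A_r(u(t)+u(r)),u(t)-u(r)}.
\end{multline*}
Hence $\ip{A_ru,u}$ is $C^1$, with derivative $\ip{A_r'u,u}+2\ip{A_ru,u'}$.
Since $H'=2\ip{u,u'}$, we get
\[
 HN'=\ip{A_r'u,u}+2\ip{w,u'}
    =\ip{A_r'u,u}+\frac2r\|w\|^2+\frac2r\ip{w,f}.
\]
Now use \eqref{eq:ode}, \eqref{eq:Aprime} and $\|A_ru\|\le\|w\|+|N|\|u\|$, and
complete the square:
\[
 HN'\ge\frac2r\|w\|^2-C\|w\|\|u\|-C(1+|N|)H\ge-C_1\sqrt{1+N^2}\,H .
\]
Thus $\arsinh N(r)+C_1r$ is non-decreasing, and $N$ is bounded above on
$(a,R]$. Consequently, for some $K>0$,
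\[
 rH'=2NH+2\ip{f,u}\le KH\qquad\text{on }(a,R].
\]
This says that $r^{-K}H$ is non-increasing there. In particular
$H(r)\ge(r/R)^KH(R)$ on $(a,R]$, which forces $a=0$.
\end{proof}

\subsection{Unique continuation and doubling}

\begin{cor}\label{cor:doubling}
For each $p\in M$ there are $c,K>0$ such that, for all small $r>0$,
\begin{equation}\label{eq:doubling}
 H(r)\ge cr^K,\qquad
 \int_{B_{2r}}|\psi|^2\dd x\le2^{n+K}\int_{B_r}|\psi|^2\dd x .
\end{equation}
\end{cor}

\begin{proof}
If $\psi$ vanishes near a point $p$, then Proposition \ref{prop:freq} shows
that $H(R)=0$ for every $R<\inj(p)$. Since $\inj$ is locally bounded away from
zero, the interior of $\cZ(\psi)$ is closed. As $M$ is connected and
$\psi\not\equiv0$, this interior is empty. So at each $p$ we can choose $R$
with $H(R)>0$. The proposition then gives $H(r)\ge cr^K$ and
$H(2r)\le2^KH(r)$ for $r\le R/2$. It remains to integrate the last inequality
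against $r^{n-1}\dd r$.
\end{proof}

\section{The dimension estimate}\label{sec:dim}

\begin{proof}[Proof of Theorem \ref{thm:dim}]
Fix $s>n-2$ and $p\in\cZ(\psi)$. Given any sequence $r_j\to0^+$, let
\[
 \varphi_j=\psi_{r_j}/\|\psi_{r_j}\|_{L^2(B_1)} .
\]
By \eqref{eq:doubling} the $\varphi_j$ are bounded in $L^2(B_2)$. By Lemma
\ref{lem:interior} they are bounded in $W^{1,n+1}(B_1)$, and
$\D_0\varphi_j\to0$ in $L^{n+1}(B_1)$. Hence a subsequence converges uniformly
on $\overline B_1$ to a limit $\Psi$, with $\|\Psi\|_{L^2(B_1)}=1$ and
$\D_0\Psi=0$ in $B_1$.

Let $\eps>0$. By Lemma \ref{lem:flat}, the set $\cZ(\Psi)\cap\overline B_{1/2}$
lies in an open set $U$ with $\cH^s_\infty(U)<\eps$. On the compact set
$\overline B_{1/2}\setminus U$ the function $|\Psi|$ is bounded away from zero,
so $\cZ(\varphi_j)\cap\overline B_{1/2}\subset U$ for large $j$. Scaling back,
and using that $\exp_p$ is Lipschitz near the origin, we find that
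\[
 r_j^{-s}\,\cH^s_\infty\big(\cZ(\psi)\cap\overline B_{r_j/2}(p)\big)\to0
\]
along the subsequence. The sequence $(r_j)$ was arbitrary, so
$\cH^s_\infty(\cZ(\psi)\cap\overline B_r(p))=o(r^s)$. Lemma \ref{lem:density}
now gives $\cH^s(\cZ(\psi))=0$ for every $s>n-2$.
\end{proof}

\section{The leading term at a zero}\label{sec:expansion}

We work in the trivialization of Section \ref{sec:triv}, centered at a point
$p\in\cZ(\psi)$.

\begin{lemma}\label{lem:gain}
Suppose that $\psi=O(|x|^s)$, where $s>0$ is not an integer, and let $m$ be the
integer with $s<m<s+1$. Then $\psi=P+O(|x|^{s+1})$ for a polynomial $P$ of
degree at most $m$ with $\D_0P=0$.
\end{lemma}

\begin{proof}
The fundamental solution $G(x)=-\gamma(x)/(|\sph^{n-1}||x|^n)$ of $\D_0$ lies
in $L^{(n+1)/n}_{\mathrm{loc}}$. The spinor
$h_r=\psi-G*(\mathbf 1_{B_r}\D_0\psi)$ solves $\D_0h_r=0$ in $B_r$. For small
$r$, scaling, H\"older's inequality and Lemma \ref{lem:interior} give
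\[
 \sup_{B_r}|\psi-h_r|\le C\|\D_0\psi_r\|_{L^{n+1}(B_1)}\le Cr^{s+1}.
\]
Let $r_j=2^{-j}r_0$ with $r_0$ small. Put $v_0=h_{r_0}$ and
$v_j=h_{r_j}-h_{r_{j-1}}$ for $j\ge1$. Then $\D_0v_j=0$ and
$|v_j|\le Cr_j^{s+1}$ in $B_{r_j}$. The derivative estimates for harmonic
functions give $|\nabla^iv_j|\le C_ir_j^{s+1-i}$ in $B_{r_j/2}$. Hence the
Taylor polynomial $T_j$ of $v_j$ of degree $m$ at the origin satisfies
$\D_0T_j=0$ and
\begin{align*}
 |v_j(x)-T_j(x)|&\le Cr_j^{s-m}|x|^{m+1}&&\text{if }|x|<r_j/2,\\
 |T_j(x)|&\le Cr_j^{s+1-m}|x|^{m}&&\text{if }|x|\ge r_j/2.
\end{align*}
Since $m<s+1$, the series $P=\sum_jT_j$ converges coefficientwise, and
$\D_0P=0$. For $r_J/4\le|x|<r_J/2$ write
\[
 \psi-P=(\psi-h_{r_J})+\sum_{j\le J}(v_j-T_j)-\sum_{j>J}T_j .
\]
As $s-m<0<s+1-m$, summing the geometric series shows that each of the three
terms is $O(|x|^{s+1})$.
\end{proof}

\begin{prop}\label{prop:expansion}
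There are an integer $k=k(p)\ge1$ and a homogeneous polynomial $P_p\ne0$ of
degree $k$ such that $\D_0P_p=0$ and
\begin{equation}\label{eq:expansion}
 \psi(x)=P_p(x)+O(|x|^{k+\alpha})\qquad\text{for every }\alpha\in(0,1).
\end{equation}
\end{prop}

\begin{proof}
Let $k=\sup\{s:\psi=O(|x|^s)\}$. We have $k\ge1$ because $\psi$ is $C^1$, and
$k\le K/2$ by \eqref{eq:doubling}. Apply Lemma \ref{lem:gain} with a
non-integer $s\in(k-1+\alpha,k)$. The resulting polynomial is nonzero, since
$s+1>k$. Let $P_p$ be its lowest nonzero homogeneous part, of degree $d<s+1$.
Then $\psi=P_p+o(|x|^d)$. This shows that $d=k$ and that $P_p$ does not depend
on $s$. Finally, \eqref{eq:expansion} holds because $s+1>k+\alpha$.
\end{proof}

\begin{rmk}
The order $k(p)$ is locally bounded; compare \cite[Proposition 1.3]{BW}.
Indeed, fix $R$ with $H(R)>0$ at $p_0$, and let the frame depend smoothly on a
center $p$ near $p_0$. The constants in Lemma \ref{lem:polar} are then uniform,
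while $H(R)$ and $N(R)$ are continuous in $p$. So one value of $K$ serves for
all such $p$. We do not need this fact below.
\end{rmk}

\section{Stratification}\label{sec:strat}

We use the following case of Whitney's extension theorem
\cite[Chapter VI, Theorem~4]{Stein}. Let $E\subset\R^n$ be bounded, let $W$ be a
finite dimensional normed space, and let $\alpha\in(0,1)$. Suppose that linear
maps $\Lambda_p\colon\R^n\to W$, $p\in E$, satisfy
\begin{equation}\label{eq:whitney}
 |\Lambda_p-\Lambda_q|\le C|p-q|^\alpha,\qquad
 |\Lambda_p(q-p)|\le C|p-q|^{1+\alpha}\qquad\text{for all }p,q\in E.
\end{equation}
Then there is $F\in C^{1,\alpha}(\R^n,W)$ with $F(p)=0$ and
$\dd F(p)=\Lambda_p$ for all $p\in E$. The theorem is usually stated for closed
sets, but $\Lambda$ and \eqref{eq:whitney} extend to $\overline E$ by
continuity.

\begin{proof}[Proof of Theorem \ref{thm:strat}]
For $p\in\cZ(\psi)$ choose $y$ with $\dd P_p(y)\neq0$. Since
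$\ell_p\subset\ker\dd P_p(y)$, Lemma \ref{lem:flat}(i) gives
$\dim\ell_p\le n-2$. This proves the decomposition.

Fix $j$ and $\alpha$, and work in one member of a countable family of charts
and trivializations covering $M$. A smooth change of coordinates and
trivialization preserves the form of \eqref{eq:expansion}. It composes $P_p$ on
both sides with linear isomorphisms, so $\dim\ell_p$ is unchanged, and we keep
the name $P_p$. Sorting points by their order and by the constant in
\eqref{eq:expansion}, we write the part of $\cZ^j(\psi)$ in the chart as a
countable union of sets $E$ of the following kind. There are integers
$k,m\ge1$ such that $\diam E\le1/(2m)$ and, for all $p\in E$, we have $k(p)=k$
and
\[
 |\psi(p+y)-P_p(y)|\le m|y|^{k+\alpha}\qquad\text{for }|y|\le1/m .
\]

Let $p,q\in E$ be distinct and put $v=q-p$. Comparing the expansions of
$\psi(q+y)$ at $p$ and at $q$, we obtain
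\[
 |P_p(y+v)-P_q(y)|\le C|v|^{k+\alpha}\qquad\text{for }|y|\le|v|,
\]
with $C$ independent of $p$ and $q$. All norms on polynomials of degree at most
$k$ are equivalent. After rescaling, it follows that the homogeneous part of
degree $i$ of $y\mapsto P_p(y+v)-P_q(y)$ has coefficients bounded by
$C|v|^{k+\alpha-i}$. For $i=k$ and $i=k-1$ this reads
\[
 |P_p-P_q|\le C|v|^\alpha,\qquad|\p_vP_p|\le C|v|^{1+\alpha}.
\]
Hence \eqref{eq:whitney} holds for the maps
$\Lambda_p\colon\xi\mapsto\p_\xi P_p$, which take values in the space $W$ of
$\Sigma$-valued homogeneous polynomials of degree $k-1$.

Let $F$ be the map given by Whitney's theorem. At $p\in E$ the differential
$\dd F(p)=\Lambda_p$ has a kernel of dimension $j$. If $\pi$ is a linear
projection of $W$ onto the image of $\Lambda_p$, then $\pi\circ F$ is a
$C^{1,\alpha}$ submersion near $p$ which vanishes on $E$. By the implicit
function theorem, a neighborhood of $p$ in $E$ lies on a $j$-dimensional
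$C^{1,\alpha}$ graph. Countably many such neighborhoods cover $E$.
\end{proof}

\end{document}
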